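\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\rej}{\mathsf{rej}}

\title{Hedgegraph Connectivity without Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
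\maketitle

\begin{abstract}
The connectivity of a hedgegraph is the least number of hedges whose removal disconnects it. It has a randomized approximation scheme, whereas the best deterministic polynomial-time guarantee has been the $O(\log n)$-approximation of Chandrasekaran, Chekuri, Wang, and Zhu. We answer their question on a deterministic scheme by giving a $(1+\eps)$-approximation whose running time is $n^{O(\log(1/\eps))}$ times a fixed polynomial. We also give a deterministic exact algorithm that is both quasi-polynomial and fixed-parameter tractable. The two algorithms match the best randomized bounds. We show that their exponents are optimal up to constant factors unless satisfiability of branching programs has subexponential algorithms, and that there is no efficient approximation scheme unless $\mathrm{FPT}=\mathrm{W}[2]$.
\end{abstract}

\section{Introduction}

Links in a network often fail in groups, for instance because they rely on a common resource \cite{CDPRV07}. Hedgegraphs model this by charging once for the removal of an entire group \cite{GKP17}. The basic question about such a network is how many groups must fail before it falls apart. For graphs and hypergraphs this question has deterministic polynomial-time answers. For hedgegraphs the strongest algorithms have relied on random contraction. In this work we remove the randomness without losing the running times, and we give evidence that these running times cannot be improved.

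A \emph{hedgegraph} $G=(V,E)$ has a finite vertex set $V$ and a finite set $E$ of \emph{hedges}. Each hedge is a collection of subsets of $V$, called its hyperedges. Parallel copies of a hedge are allowed and count separately. A hedge \emph{crosses} $S\subseteq V$ if one of its hyperedges meets both $S$ and $V\setminus S$. Let $\delta(S)$ be the set of hedges crossing $S$, and let $d(S):=|\delta(S)|$. A \emph{cut} is a set $\emptyset\neq S\subsetneq V$, and $\delta(S)$ is its \emph{cut-set}. The \emph{connectivity} of $G$ is
\[
\lambda:=\min\{d(S): S \text{ is a cut}\}.
\]
Merging two intersecting hyperedges of one hedge does not change $\delta$, so it is immaterial whether the hyperedges of a hedge are required to be disjoint. We write $n:=|V|\ge 2$ and $m:=|E|$, and we let $p$ denote the length of the input. Logarithms written $\log$ are to base $2$.

\paragraph{Randomized and Deterministic Algorithms.}
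The function $d$ need not be submodular, so the usual deterministic methods for minimum cuts do not apply. Ghaffari, Karger, and Panigrahi \cite{GKP17} gave a randomized $(1+\eps)$-approximation running in time $n^{O(\log(1/\eps))}\poly(p)$, and hence a randomized quasi-polynomial exact algorithm. Fomin, Golovach, Korhonen, Lokshtanov, and Saurabh \cite{FGKLS25} refined the exact bound to $\binom{O(\log n)+\lambda}{\lambda}\poly(p)$, again using randomness. Chandrasekaran, Chekuri, Wang, and Zhu \cite[Theorem 5]{CCWZ25} used the hedgegraph polymatroid to obtain a deterministic $O(\log n)$-approximation. They asked whether a deterministic approximation scheme exists, and pointed out that even a constant factor was not known. We are not aware of any later improvement of their bound.

\subsection{Results}\label{sec:results}

\paragraph{Approximation Scheme.}
Our main result answers the question of \cite{CCWZ25}.

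\begin{restatable}{theorem}{thmptas}\label{thm:ptas}
There is a deterministic algorithm that takes a hedgegraph with non-negative rational hedge weights and a number $\eps\in(0,1/2]$, and returns a cut whose cut-set has weight at most $1+\eps$ times the minimum. It runs in time $n^{O(\log(1/\eps))}\poly(p)$.
\end{restatable}

\paragraph{Exact Connectivity.}
From here on, hedgegraphs are unweighted unless we say otherwise. Our second result is a deterministic counterpart of the algorithm of \cite{FGKLS25}.

\begin{restatable}{theorem}{thmexact}\label{thm:exact}
There is a deterministic algorithm that finds a minimum cut of a hedgegraph in time
\[
\left(2+\frac{\lambda}{\log n}\right)^{O(\log n)}\poly(p).
\]
\end{restatable}

This is another way of writing $\binom{O(\log n)+\lambda}{\lambda}\poly(p)$. The bound is always quasi-polynomial, and it is polynomial when $\lambda=O(\log n)$. For every fixed $c>1$ it is at most $c^{\lambda}p^{O(1)}$.

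Both theorems extend to \emph{hedgegraph $k$-cut}. Here we partition $V$ into $k$ non-empty parts so as to minimize the number of hedges having a hyperedge that meets at least two parts. Let $\lambda_k$ denote the optimum. The following bounds were known for randomized algorithms \cite{CXY21,FGKLS25}.

\begin{restatable}{theorem}{thmkcut}\label{thm:kcut}
For $2\le k\le n$ and $\eps\in(0,1/2]$, hedgegraph $k$-cut can be approximated within a factor $1+\eps$ in deterministic time $n^{O(k\log(1/\eps))}\poly(p)$. It can be solved exactly in deterministic time $(2+\lambda_k/(k\log n))^{O(k\log n)}\poly(p)$.
\end{restatable}

\paragraph{Optimality of the Exponents.}
It is natural to ask whether the exponent in Theorem~\ref{thm:ptas} has to grow with $1/\eps$, and how fast. We address this by a reduction that creates a gap. A \emph{branching program} is an acyclic digraph with two sinks $\acc$ and $\rej$ and a non-sink node $\start$. Each non-sink node is labeled by a Boolean variable and has two outgoing arcs, labeled $0$ and $1$. An assignment selects one arc out of each non-sink node. It \emph{satisfies} the program if the selected arcs lead from $\start$ to $\acc$.

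\begin{restatable}{theorem}{thmreduction}\label{thm:reduction}
Given a branching program with $s$ nodes and $\nu$ variables, and an integer $r$ with $4\le r\le\sqrt{\nu}$, one can deterministically construct in time $(s\,2^{\nu/r})^{O(1)}$ a hedgegraph and a positive integer $\tau$ with the following properties. The hedgegraph has $m\le 16^r\log n$. If the program is satisfiable, then $\lambda\le\tau$. Otherwise $\lambda>(1+2^{-4r-1})\tau$.
\end{restatable}

Such reductions have traditionally been combined with the Exponential Time Hypothesis (ETH) for 3-SAT. Recent manuscripts report that ETH is false; see \cite{MIT26,KPSXZ26} for discussion. We do not assume ETH, and use the following weaker statement.

\begin{hypothesis}\label{hyp}
There is a constant $\beta>0$ such that satisfiability of branching programs with $\nu$ variables and at most $2^{\sqrt\nu}$ nodes cannot be decided in time $O(2^{\beta\nu})$.
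\end{hypothesis}

A CNF formula has a branching program with one non-sink node per occurrence of a literal. So Hypothesis~\ref{hyp} follows from the same statement for CNF formulas with polynomially many clauses of \emph{unbounded} width, which is assumed, for example, in \cite{DST26}. To our knowledge, the reported algorithms for bounded width refute neither statement.

\begin{restatable}{corollary}{corlower}\label{cor:lower}
Unless $\mathrm{FPT}=\mathrm{W}[2]$, there is no computable function $F$ such that connectivity can be approximated within $1+\eps$ in time $F(1/\eps)\poly(p)$. Under Hypothesis~\ref{hyp}, there is a constant $c>0$ such that the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item For each sufficiently small fixed $\eps>0$, there is no $(1+\eps)$-approximation for connectivity running in time $O(p^{c\log(1/\eps)})$.
\item For each sufficiently large fixed $\kappa$, connectivity cannot be computed in time $O(p^{c\log\kappa})$ on hedgegraphs with $\lambda\le\kappa\log n$.
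\item Connectivity cannot be computed in time $O(p^{c\log p})$.
\end{enumerate}
\end{restatable}

Part (a) matches Theorem~\ref{thm:ptas}, and parts (b) and (c) match Theorem~\ref{thm:exact}. If the hypothesis holds for randomized algorithms, then so do these three conclusions.

\paragraph{Techniques.}
The algorithms rest on two lemmas. The first says that if every vertex has degree greater than $\lambda$, then there are $\lambda+1$ disjoint sets of hedges, each of which touches a constant fraction of the vertices. One of these sets misses a fixed minimum cut-set, and contracting it shrinks the hedgegraph by a constant factor. This alone gives a deterministic quasi-polynomial algorithm (Section~\ref{sec:splitting}).

To branch fewer ways, we apply the first lemma inside a random sample of the hedges. A sample can be bad in two ways. It may cover the current hedgegraph poorly, which we can detect. It may also contain too much of the minimum cut-set, which we cannot detect, but which does not depend on the contractions made so far. The second lemma uses this distinction to pay for the enumeration of samples once, rather than at each of the $O(\log n)$ levels (Section~\ref{sec:derand}).

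\subsection{Related Work}

The separate treatment of large and small hedges goes back to \cite{GKP17}. Our proof of Theorem~\ref{thm:exact} follows the outline of \cite{FGKLS25}, which branches on large hedges and contracts a sample of the small ones. The new part there is the deterministic choice of the samples. Chandrasekaran, Chekuri, and Zhu \cite{CCZ26} recently extended these randomized algorithms to quotient-bounded polymatroids.

In graphs, tree packing is a deterministic substitute for random contraction \cite{Kar00,Tho08}, and Cong, Xu, and Zhao \cite{CXZ26} have carried this over to matroids. Packing bases of a polymatroid loses a logarithmic factor \cite{CCV09}, which is the source of the $O(\log n)$ in \cite{CCWZ25}. The other open question of \cite{CCWZ25}, on computing weak partition connectivity, was settled by Wang and Wang \cite{WW26}, who proved NP-hardness.

The closest earlier lower bound is due to Jaffke, Lima, Masa\v{r}\'ik, Pilipczuk, and Souza \cite{JLMPS23}. They showed that an exact algorithm with running time $(nm)^{o(\log n/(\log\log n)^2)}$ would contradict ETH. From their construction we borrow a product vertex set together with one extra vertex that absorbs unwanted components. The use of error-correcting codes to create a gap is familiar from parameterized inapproximability \cite{KLM19}. Expressing a deterministic computation through undirected connectivity is also a standard idea; see \cite{CM87}.

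\subsection{Preliminaries}

\paragraph{Contraction.}
For $R\subseteq E$, let $\cP_R$ be the partition of $V$ into the connected components of $(V,R)$, and let $q(R):=|\cP_R|$. Thus $n-q(R)$ is the hedgegraph polymatroid of \cite{CCWZ25}. A set $A\subseteq E$ \emph{touches} a part $K\in\cP_R$ if $A\cap\delta(K)\neq\emptyset$. Adding $A$ to $R$ merges each touched part with at least one other part. Hence
\begin{equation}\label{eq:shrink}
q(R\cup A)\le q(R)-t/2\qquad\text{if $A$ touches at least $t$ parts of $\cP_R$.}
\end{equation}
If $R$ is disjoint from some cut-set, then $q(R)\ge2$, and so every part of $\cP_R$ is a cut.

\paragraph{Pairwise Independence.}
Let $N$ be a power of two and let $[N]:=\{1,\dots,N\}$. We use a family $\cH_N$ of maps $h:E\to[N]$ such that, for a uniformly random $h\in\cH_N$, the values $h(e)$ are uniform and pairwise independent. Such a family can be listed in time $\poly(m,N)$ \cite{CW79}. For example, embed $E$ in the smallest field of characteristic two with at least $\max\{m,N\}$ elements, and take the first $\log N$ bits of each affine map. We call the sets $h^{-1}(i)$ the \emph{classes} of $h$.

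\section{Disjoint Sets of Hedges to Contract}\label{sec:splitting}

This section proves the combinatorial lemma behind our algorithms and derives a first exact algorithm from it. The proof sets large elements aside and then fills bundles greedily. This is a familiar strategy in max-min allocation; see \cite{BK20} for the case of submodular valuations.

\begin{lemma}\label{lem:split}
Let $t\ge1$, and let $F_1,\dots,F_t$ be finite sets, each with at least $j$ elements. In polynomial time one can find pairwise disjoint sets $A_1,\dots,A_j\subseteq\bigcup_iF_i$, each of which intersects $F_i$ for at least $t/8$ indices $i$.
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Shrink every $F_i$ to exactly $j$ elements. The \emph{frequency} of an element is the number of indices $i$ for which it lies in $F_i$. If some element $e$ has frequency at least $t/8$, we put $A_j:=\{e\}$, remove $e$ from all the sets, and apply induction with $j-1$.

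Suppose now that all frequencies are less than $t/8$. They sum to $jt$. For a set $A$, let $\operatorname{cov}(A)$ be the number of indices $i$ with $A\cap F_i\neq\emptyset$. We build $A_1,\dots,A_j$ one after another. Each starts empty and receives unused elements until its coverage reaches $t/8$. We maintain that every set $A$ built so far, finished or not, has $\operatorname{cov}(A)<t/4$ and total frequency at most $2\operatorname{cov}(A)$.

Let $A$ be the current set, with $\operatorname{cov}(A)<t/8$. By the invariant, each of the at most $j$ sets built so far has total frequency less than $t/2$. So the unused elements have total frequency greater than $jt/2$. The sets $F_i$ that intersect $A$ have total size less than $jt/8$. Hence there is an unused element $e$ such that more than half of the sets $F_i$ containing $e$ are disjoint from $A$. Adding $e$ to $A$ increases $\operatorname{cov}(A)$ by more than half the frequency of $e$, and by less than $t/8$. The invariant is therefore preserved.
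\end{proof}

\begin{lemma}\label{lem:simple}
Given a hedgegraph and an integer $\ell\ge0$, one can deterministically find a cut $S$ with $d(S)\le\ell$, or report that there is none, in time $(\ell+2)^{O(\log n)}\poly(p)$.
\end{lemma}
\begin{proof}
We describe a recursive procedure on a set $R\subseteq E$, initially empty. If $q(R)=1$, abandon this branch. Otherwise, if some $K\in\cP_R$ has $d(K)\le\ell$, return $K$. In the remaining case, apply Lemma~\ref{lem:split} with $j=\ell+1$ to the sets $\delta(K)$, $K\in\cP_R$, and recurse on each of $R\cup A_1,\dots,R\cup A_{\ell+1}$.

By \eqref{eq:shrink}, $q(R\cup A_i)\le\frac{15}{16}q(R)$. So the recursion has depth $O(\log n)$, which gives the running time. Suppose that $C$ is a cut-set with $|C|\le\ell$. Whenever we branch, one of the $\ell+1$ disjoint sets $A_i$ misses $C$. Hence there is a branch along which $R\cap C=\emptyset$ throughout. This branch is never abandoned, so it returns a cut.
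\end{proof}

\section{Derandomizing a Branching Search}\label{sec:derand}

We now consider a search that draws a sample of hedges at every level and then branches. Trying all samples at all levels would raise the size of the sample space to the power of the depth. In this section we show how to avoid that cost.

\begin{definition}
A \emph{search procedure} of \emph{width} $M\ge1$ consists of a set of states, an initial state $s_0$, a subset of \emph{terminal} states, and a rule $\nxt$. For each non-terminal state $s$ and each $X\subseteq E$, the rule gives a list $\nxt(s,X)$ of at most $M$ states. We say that $X$ \emph{fails} at $s$ if this list is empty. A \emph{step} is a move from $s$ to a state in such a list. Every state that we generate is stored with its \emph{depth}, the number of steps by which it was reached from $s_0$.
\end{definition}

In the next lemma, the words \emph{safe} and \emph{clean} describe properties that the algorithm cannot test. In our applications they refer to an unknown minimum cut.

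\begin{lemma}\label{lem:derand}
Consider a search procedure of width $M$ in which terminal states can be recognized, and $\nxt$ can be evaluated, in time $\poly(p)$. Let $N$ be a power of two, let $1/\gamma\ge2$ and $\Delta\ge1$ be integers, and assume the following.
\begin{enumerate}[label=\textup{(\Alph*)},nosep]
\item For every non-terminal state $s$ and every $i\in[N]$, the class $h^{-1}(i)$ fails at $s$ for at most a $\gamma/8$ fraction of the maps $h\in\cH_N$.
\end{enumerate}
Then one can deterministically compute a list of at most $2N^2(16M/\gamma)^{2\Delta}$ states, in time $N^{O(1)}(M/\gamma)^{O(\Delta)}\poly(p)$, with the following property. Suppose that some states, including $s_0$, are called safe and some subsets of $E$ are called clean, in such a way that:
\begin{enumerate}[label=\textup{(\Alph*)},start=2,nosep]
\item for every $h\in\cH_N$, the class $h^{-1}(i)$ is clean for at least $\gamma N$ indices $i$;
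\item if $s$ is safe and non-terminal, and $X$ is clean and does not fail at $s$, then $\nxt(s,X)$ contains a safe state.
\end{enumerate}
Then the list contains a safe state that is terminal or has depth $\Delta$.
\end{lemma}
\begin{proof}
We run $N$ searches side by side. In each round we choose one map $h$ and give its $i$-th class to the $i$-th search. The map is chosen by means of a pessimistic estimator in the sense of \cite{Rag88}.

The $i$-th search keeps a multiset $L_i$ of \emph{records} $(s,\phi)$, where $s$ is a state and $\phi$ counts failures. Initially $L_i=\{(s_0,0)\}$. A record is \emph{active} if its state is non-terminal and has depth less than $\Delta$. To \emph{apply} a map $h$, we do the following for each $i$ and each active record $(s,\phi)$ that is in $L_i$ at the start of the round.
\begin{itemize}[nosep]
\item If $h^{-1}(i)$ fails at $s$, replace the record by $(s,\phi+1)$.
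\item Otherwise keep the record, and add $(s',\phi)$ to $L_i$ for every $s'\in\nxt(s,h^{-1}(i))$.
\end{itemize}

Let $\mu:=\gamma/(8M)$. Give the record $(s,\phi)$ the weight $2^{\phi}\mu^{\operatorname{depth}(s)}$, and let $\Phi$ be the total weight of all records in all searches. By (A), applying a random $h$ multiplies $\Phi$ in expectation by at most $1+\gamma/8+M\mu=1+\gamma/4$. In each round we try all $h\in\cH_N$ and apply one that minimizes the new value of $\Phi$. We stop after
\[
T:=\left\lceil\frac2\gamma\left(\log N+\Delta\log\frac2\mu\right)\right\rceil
\]
rounds and output the states of all records.

At all times we have $\Phi\le N(1+\gamma/4)^T<N2^{\gamma T/2}$. A record $(s,\phi)$ has weight at least $2^\phi\mu^\Delta$. It follows that the number of records is at most
\[
N2^{\gamma T/2}\mu^{-\Delta}\le 2N^2(2/\mu)^{2\Delta},
\]
which gives the bounds on the list and on the running time. It also follows that every record satisfies
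\begin{equation}\label{eq:failures}
\phi<\log N+\frac{\gamma T}{2}+\Delta\log\frac1\mu\le\gamma T-\Delta.
\end{equation}

By (B) and averaging, some search $i$ receives a clean class in at least $\gamma T$ rounds. We follow one record of $L_i$ through the rounds, beginning with $(s_0,0)$. If our record is active and the class is clean and does not fail at its state, we move to a newly added record with a safe state. Such a record exists by (C). In every other round we stay with our record, whose counter may increase. The state that we follow is always safe.

Suppose that our final record $(s,\phi)$ is active. Inactive records never change, so our record was active in every round. Each round with a clean class then increased either the depth or the counter. Hence $\phi\ge\gamma T-\operatorname{depth}(s)>\gamma T-\Delta$, contradicting \eqref{eq:failures}. So $s$ is terminal or has depth $\Delta$.
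\end{proof}

\section{Approximating Connectivity}\label{sec:ptas}

In this section we combine Lemmas~\ref{lem:split} and~\ref{lem:derand} to prove our main result, which we restate.

\thmptas*
\begin{proof}
Appendix~\ref{app:weights} reduces the weighted problem to the unweighted one, so let $G$ be unweighted. By decreasing $\eps$ by a factor of at most two, we may assume that $1/\eps$ is an integer. Put $a:=432/\eps^3$. We first run Lemma~\ref{lem:simple} with $\ell=0,1,\dots,a$. This finds a minimum cut within the stated time if $\lambda\le a$. Otherwise we carry out the search below for every integer $\tau$ with $a<\tau\le m$.

\smallskip\noindent\emph{The search procedure.}
Let $N$ be the power of two for which $\theta:=\tau/N$ lies in $[a,2a)$. Put
\[
j:=\lceil(1+\eps/2)\theta\rceil\le 3a,\qquad\gamma:=\eps/3,\qquad\Delta:=\lceil32\ln n\rceil.
\]
A state is a set $R\subseteq E$, and the initial state is $\emptyset$. The state $R$ is terminal if some $K\in\cP_R$ has $d(K)\le(1+\eps)\tau$.

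Let $R$ be non-terminal and let $X\subseteq E$. Call $K\in\cP_R$ \emph{rich} if $|\delta(K)\cap X|\ge j$. If fewer than half of the parts are rich, then $X$ fails. Otherwise we apply Lemma~\ref{lem:split} to the sets $\delta(K)\cap X$ with $K$ rich. This gives disjoint sets $A_1,\dots,A_j\subseteq X$, and we put
\[
\nxt(R,X):=(R\cup A_1,\dots,R\cup A_j).
\]
Each $A_i$ touches at least $q(R)/16$ parts. By \eqref{eq:shrink}, every step multiplies $q$ by at most $31/32$. Since $(31/32)^\Delta n<1$, no state has depth $\Delta$.

\smallskip\noindent\emph{Condition (A).}
Let $R$ be non-terminal, fix $i$, and let $X=h^{-1}(i)$ for a random $h\in\cH_N$. For $K\in\cP_R$, the variable $Z:=|\delta(K)\cap X|$ has mean $z=d(K)/N>(1+\eps)\theta$. By pairwise independence its variance is at most $z$. If $K$ is not rich, then
\[
Z<(1+\eps/2)\theta<\frac{1+\eps/2}{1+\eps}\,z\le(1-\eps/3)z.
\]
By Chebyshev's inequality, this has probability at most $9/(\eps^2z)\le9/(\eps^2a)$. By Markov's inequality, $X$ fails with probability at most $18/(\eps^2a)=\gamma/8$.

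We may therefore run the algorithm of Lemma~\ref{lem:derand} with $M=j$. Since $N\le m$ and $M/\gamma=O(\eps^{-4})$, it takes time $(1/\eps)^{O(\log n)}\poly(p)=n^{O(\log(1/\eps))}\poly(p)$. Over all $\tau$, all listed states $R$ with $q(R)\ge2$, and all $K\in\cP_R$, we return a set $K$ that minimizes $d(K)$.

\smallskip\noindent\emph{Correctness.}
Consider the run with $\tau=\lambda$, and fix a minimum cut-set $C$. Call $R$ safe if $R\cap C=\emptyset$, and call $X$ clean if $|X\cap C|<j$. The classes of a map are disjoint, so at most
\[
\frac{\lambda}{j}\le \frac{N}{1+\eps/2}\le(1-\gamma)N
\]
of them are not clean. This proves (B). If $X$ is clean, then one of the $j$ disjoint sets $A_1,\dots,A_j\subseteq X$ misses $C$. This proves (C).

Hence the list contains a safe terminal state $R$. Since $R$ is safe, $q(R)\ge2$. Since it is terminal, some $K\in\cP_R$ has $d(K)\le(1+\eps)\lambda$.
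\end{proof}

\section{Exact Connectivity and $k$-Cut}\label{sec:exact}

In this section we prove Theorems~\ref{thm:exact} and~\ref{thm:kcut}. Lemma~\ref{lem:simple} is already fast enough when $\lambda\ge\log^2n$. For smaller $\lambda$, we guess which large hedges belong to the cut-set and sample among the others. The right sampling rate changes as more of the cut-set is guessed, so we apply Lemma~\ref{lem:derand} in short epochs.

\subsection{Exact Connectivity}

\thmexact*
\begin{proof}
Given $\ell$, we show how to find a cut $S$ with $d(S)\le\ell$, if one exists, in time $(2+\ell/\log n)^{O(\log n)}\poly(p)$. The theorem follows by trying $\ell=0,1,2,\dots$ in turn. If $\ell=0$ or $\ell\ge\log^2n$, then $\ell+2\le(2+\ell/\log n)^2$, and Lemma~\ref{lem:simple} suffices. So assume $1\le\ell<\log^2n$, and put
\[
b:=\lceil\ell/\log n\rceil,\qquad\Delta:=\lceil\log(\ell+1)\rceil,\qquad\eta:=2^{-15}.
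\]

A state is a pair $(R,D)$ of sets of hedges with $|D|\le\ell$. Here $R$ is contracted and $D$ is guessed to lie in the cut-set. The \emph{slack} of the state is $\sigma:=\ell+1-|D|\ge1$. The state is \emph{finished} if some $K\in\cP_R$ has $d(K)\le\ell$. A hedge $e\in E\setminus D$ is \emph{large} if it touches at least $\eta q(R)$ parts of $\cP_R$.

\smallskip\noindent\emph{One epoch.}
An epoch starts from an unfinished state $(R_0,D_0)$, with slack $\sigma_0$. Its search procedure uses the states with $D\supseteq D_0$. A state is terminal if it is finished or has slack at most $\sigma_0/2$. For a non-terminal state, the list $\nxt((R,D),X)$ is defined by two rules.
\begin{enumerate}
\item Suppose that there is a large hedge. Let $L$ consist of $b$ large hedges, or of all of them if there are fewer than $b$. The list contains $(R\cup\{e\},D)$ for each $e\in L$. It also contains $(R,D\cup L)$ if $|D\cup L|\le\ell$.
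\item Suppose that there is no large hedge. If $X\setminus D$ touches at least $\eta q(R)$ parts of $\cP_R$, the list consists of $(R\cup(X\setminus D),D)$. Otherwise $X$ fails.
\end{enumerate}
The epoch runs Lemma~\ref{lem:derand} with $M=b+1$, $\gamma=1/2$, depth $\Delta$, and the power of two $N$ in $[64\sigma_0,128\sigma_0)$.

We check condition (A). Only the second rule can fail, so consider a non-terminal state $(R,D)$ with slack $\sigma$ and no large hedge. Write $q:=q(R)$ and $\rho:=\sigma/N$. Then $2^{-8}<\rho\le2^{-6}$. The state is unfinished, so for each $K\in\cP_R$ we can fix a set $F_K\subseteq\delta(K)\setminus D$ with exactly $\sigma$ hedges. Let $X=h^{-1}(i)$ for a random $h\in\cH_N$, and put
\[
Z:=\sum_{K\in\cP_R}|F_K\cap X|,\qquad Y:=\sum_{K\in\cP_R}\binom{|F_K\cap X|}{2}.
\]
Since $x-\binom x2\le\min\{x,1\}$ for all integers $x\ge0$, the set $X\setminus D$ touches at least $Z-Y$ parts. Let $t_e$ be the number of parts $K$ with $e\in F_K$. Then $t_e<\eta q$ and $\sum_et_e=\sigma q$. Pairwise independence gives
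\[
\mathbb{E}[Z]=\rho q,\qquad\operatorname{Var}[Z]\le\sum_e\frac{t_e^2}{N}\le\eta\rho q^2,\qquad\mathbb{E}[Y]\le\frac{\rho^2q}{2}.
\]
Hence $\Pr[Z\le\rho q/2]\le4\eta/\rho\le1/32$ and $\Pr[Y\ge\rho q/4]\le2\rho\le1/32$. Outside these two events, $Z-Y>\rho q/4>\eta q$. So $X$ fails with probability at most $1/16=\gamma/8$, as required.

Since $N<2^{\Delta+7}$, an epoch lists $(b+1)^{O(\Delta)}$ states in time $(b+1)^{O(\Delta)}\poly(p)$.

\smallskip\noindent\emph{The number of steps.}
Consider any sequence of steps from $(\emptyset,\emptyset)$, possibly spanning several epochs. By \eqref{eq:shrink}, a step that enlarges $R$ multiplies $q(R)$ by at most $1-\eta/2$. There are at most $(2/\eta)\ln n$ such steps. At most $\ell/b\le\log n$ steps add $b$ hedges to $D$. A step that adds a smaller set $L$ to $D$ leaves no large hedge, so the following step, if there is one, enlarges $R$. The sequence therefore has at most
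\[
\Lambda:=(4/\eta)\ln n+\log n+1=O(\log n)
\]
steps.

\smallskip\noindent\emph{The algorithm.}
Start with $(\emptyset,\emptyset)$. From every unfinished state, run an epoch and recurse on all the listed states, nesting at most $\Lambda/\Delta+\Delta+1$ epochs. On meeting a finished state with $q(R)\ge2$, return a part $K$ with $d(K)\le\ell$. Since $\ell<\log^2n$, we have $\Delta^2=O(\log n)$. The total time is thus
\[
(b+1)^{O(\Lambda+\Delta^2)}\poly(p)=(2+\ell/\log n)^{O(\log n)}\poly(p).
\]

\smallskip\noindent\emph{Correctness.}
Let $C$ be a cut-set with $|C|\le\ell$. Call $(R,D)$ safe if $R\cap C=\emptyset$ and $D\subseteq C$. In an epoch that starts from a safe state $(R_0,D_0)$, call $X$ clean if it misses $C\setminus D_0$. Condition (B) holds because $|C\setminus D_0|<\sigma_0\le N/2$. Condition (C) holds for the first rule because either some $e\in L$ lies outside $C$, or $D\cup L\subseteq C$. It holds for the second rule because $D\supseteq D_0$, so that $X\setminus D$ misses $C$.

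Such an epoch therefore lists a safe state that is finished, or lies $\Delta$ steps further on, or has at most half the slack. Follow these states from $(\emptyset,\emptyset)$. The second outcome occurs at most $\Lambda/\Delta$ times. The third occurs at most $\Delta$ times, because the slack starts at $\ell+1\le2^\Delta$ and never drops below $1$. So we reach a safe finished state within the allowed number of epochs. It has $q(R)\ge2$, and the algorithm returns a cut.
\end{proof}

\subsection{Extension to $k$-Cut}

\thmkcut*
\begin{proof}
Call the set of hedges crossing a partition into $k$ non-empty parts a \emph{$k$-cut-set}. The proofs of Lemma~\ref{lem:simple} and Theorems~\ref{thm:ptas} and~\ref{thm:exact} use only the following facts about the sequence of sets $(\delta(K))_{K\in\cP_R}$. It is computed from $R$ in polynomial time. Its members are feasible solutions whenever $R$ misses a feasible solution. Finally, contracting a set that intersects a constant fraction of its members is possible only $O(\log n)$ times in succession. We give a sequence with the same properties for $k$-cut, with $O(k\log n)$ in the last one.

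States with $q(R)<k$ are declared terminal and finished, and are never used as output. They do not arise when $R$ misses a $k$-cut-set. If $q(R)\ge k$, choose by a fixed rule $t:=\lfloor q(R)/(k-1)\rfloor\ge q(R)/(2k)$ disjoint groups of $k-1$ parts of $\cP_R$. For each group $Q$, put $F_Q:=\bigcup_{K\in Q}\delta(K)$. This is the $k$-cut-set of the partition formed by the parts in $Q$ and the rest of $V$. A set $A$ that intersects at least $\alpha t$ of the sets $F_Q$ touches at least $\alpha t$ parts. By \eqref{eq:shrink}, it satisfies $q(R\cup A)\le(1-\alpha/(4k))q(R)$.

We now use the $t$ sets $F_Q$ in place of the $q(R)$ sets $\delta(K)$, and we replace $\log n$ by $k\log n$ in the choice of parameters, adjusting the constants in the bounds on the number of steps. The three proofs then give the stated running times.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section we prove Theorem~\ref{thm:reduction} and Corollary~\ref{cor:lower}. The main ingredient is a gadget with $2^{O(r)}$ vertices and hedges whose minimum cuts encode $r^2$ bits.

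\subsection{Encoding a Matrix by a Cut}

Let $Q:=\F_2^r\times\F_2^r$, with the standard bilinear form. Let $Y:=\{0\}\times\F_2^r$, so that $Y^\perp=\F_2^r\times\{0\}$. The \emph{graph} of an $r\times r$ matrix $A$ over $\F_2$ is the subspace $\{(x,Ax):x\in\F_2^r\}$. Define
\[
\Gamma:=\{(v,u)\in(Q\setminus Y)\times(Q\setminus Y^\perp):\langle u,v\rangle=0\},\qquad g:=(2^r-1)^2.
\]
For a subspace $U\subseteq Q$, let $\Gamma(U):=(U\setminus Y)\times(U^\perp\setminus Y^\perp)$. This is a subset of $\Gamma$.

\begin{lemma}\label{lem:subspace}
Every subspace $U\subseteq Q$ has $|\Gamma(U)|\le g$, with equality if and only if $U$ is the graph of a matrix.
\end{lemma}
\begin{proof}
Since $Y$ has codimension $r$, we have $|U\setminus Y|\le(1-2^{-r})|U|$, with equality exactly when $U+Y=Q$. Likewise $|U^\perp\setminus Y^\perp|\le(1-2^{-r})|U^\perp|$, with equality exactly when $U^\perp+Y^\perp=Q$, that is, when $U\cap Y=\{0\}$. Multiplying these bounds and using $|U|\,|U^\perp|=4^r$ gives $|\Gamma(U)|\le g$. Equality holds exactly when $Q=U\oplus Y$, which says that $U$ is the graph of a matrix.
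\end{proof}

Different matrices give different sets $\Gamma(U)$. In particular, $g<|\Gamma|\le16^r$.

\subsection{Reduction from Branching Programs}

\thmreduction*
\begin{proof}
Let $W$ be the node set of the program. After adding unused variables, split the variables into $r$ \emph{slices} of $a:=\lceil\nu/r\rceil$ variables each. Put $B:=\lceil4a/r\rceil$. Since $r\le\nu/r$, we have $rB=O(\nu/r)$.

\smallskip\noindent\emph{A code.}
We need a map $\psi:\{0,1\}^a\to(\F_2^r)^B$ under which the images of distinct strings agree in at most $B/2$ positions. Choose the codewords greedily. Each choice excludes at most $2^B2^{rB/2}\le2^{3rB/4}$ words, so we obtain at least $2^{rB/4}\ge2^a$ codewords. This takes time $2^{O(rB)}$.

Write a point $z\in Q^B$ as $(z_1,\dots,z_B)$ with $z_b=(x_b,y_b)$. For $i\in[r]$, let $I_i(z)$ be the set of positions $b$ at which $x_b$ is the $i$-th unit vector. We say that $z$ \emph{reveals} slice $i$ if $|I_i(z)|>B/2$. In that case there is at most one string $\alpha\in\{0,1\}^a$ with $\psi(\alpha)_b=y_b$ for all $b\in I_i(z)$. Let $\val_i(z)$ be this string if it exists, and the zero string otherwise.

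\smallskip\noindent\emph{The hedgegraph.}
The vertex set is $(W\times Q^B)\cup\{o\}$, where $o$ is a new vertex. We describe each hedge by a set of edges. For $v\in Q$, let $v^{(b)}\in Q^B$ have $v$ in position $b$ and zero elsewhere. For each $b\in[B]$ and $(v,u)\in\Gamma$ there is a hedge $e(b,v,u)$. It joins each vertex $(w,z)$
\[
\text{to } o\ \text{ if }\langle u,z_b\rangle=1,\qquad\text{and to }(w,z+v^{(b)})\ \text{ if }\langle u,z_b\rangle=0.
\]
There are also $B|\Gamma|$ copies of one more hedge $e^*$. For every $z\in Q^B$, this hedge joins
\begin{itemize}[nosep]
\item $(\rej,z)$ to $o$;
\item $(\acc,z)$ to $(\start,z)$;
\item $(w,z)$ to $(w',z)$, whenever the variable of $w$ lies in a slice $i$ that $z$ reveals, and $\val_i(z)$ selects the arc from $w$ to $w'$.
\end{itemize}
We have $n=s\,4^{rB}+1$ and $m=2B|\Gamma|\le16^r\log n$, and the construction takes the stated time. Put $\tau:=B(|\Gamma|-g)$, so that $0<\tau<16^rB$.

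\smallskip\noindent\emph{From an assignment to a cut.}
Let $\alpha$ be a satisfying assignment, with slices $\alpha_1,\dots,\alpha_r$. For $b\in[B]$, let $U_b$ be the graph of the matrix whose $i$-th column is $\psi(\alpha_i)_b$. Put $U:=U_1\times\dots\times U_B$. Let $J$ be the set of nodes from which the arcs selected by $\alpha$ lead to $\acc$, including $\acc$ itself. Consider the cut $S:=J\times U$.

If $z\in U$ reveals slice $i$, then $\val_i(z)=\alpha_i$. Moreover, $J$ contains $\start$ and $\acc$ but not $\rej$, and it contains both ends or neither end of each selected arc. So $e^*$ does not cross $S$. Now let $(v,u)\in\Gamma(U_b)$. Every $z\in U$ has $\langle u,z_b\rangle=0$, and $U$ is invariant under adding $v^{(b)}$. So $e(b,v,u)$ does not cross $S$ either. By Lemma~\ref{lem:subspace}, $d(S)\le\tau$.

\smallskip\noindent\emph{From a cut to an assignment.}
We have $(1+2^{-4r-1})\tau<\tau+B/2$. It therefore suffices to derive a satisfying assignment from any cut $S$ with $d(S)<\tau+B/2$. By passing to the complement, we may assume $o\notin S$. The hedge $e^*$ has $\tau+Bg$ copies, so it does not cross $S$.

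Let $\Gamma_b$ be the set of pairs $(v,u)$ such that $e(b,v,u)$ does not cross $S$. Then
\begin{equation}\label{eq:uncut}
\sum_{b=1}^B|\Gamma_b|=B|\Gamma|-d(S)>Bg-B/2.
\end{equation}
Let $U_b$ be the span of the first coordinates of the pairs in $\Gamma_b$, and put $U:=U_1\times\dots\times U_B$. If $(w,z)\in S$ and $(v,u)\in\Gamma_b$, then $\langle u,z_b\rangle=0$ because $o\notin S$, and hence $(w,z+v^{(b)})\in S$. So $S$ is invariant under adding elements of $U$ to the second coordinate.

Fix $(w_0,z^0)\in S$. For $(v,u)\in\Gamma_b$, the vector $u$ is orthogonal to every element of $z^0_b+U_b$, and therefore to $U_b$. Thus $\Gamma_b\subseteq\Gamma(U_b)$. By Lemma~\ref{lem:subspace} and \eqref{eq:uncut}, $U_b$ is the graph of a matrix for more than $B/2$ positions $b$. At each such position, the coset $z^0_b+U_b$ contains a vector $(x,y)$ for every $x\in\F_2^r$. So for each $i\in[r]$ there is a point $z^i\in z^0+U$ that reveals slice $i$. Let $\alpha$ be the assignment with slices $\alpha_i:=\val_i(z^i)$.

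Put $J:=\{w\in W:(w,z^0)\in S\}$. By the invariance of $S$, we also have $J=\{w:(w,z^i)\in S\}$ for each $i$. Since $e^*$ does not cross $S$, no arc selected by $\alpha$ leaves $J$, and $\rej\notin J$. The selected path from $w_0\in J$ therefore ends in $\acc$, so $\acc\in J$. The edge between $(\acc,z^0)$ and $(\start,z^0)$ now gives $\start\in J$. The selected path from $\start$ also stays in $J$, so it ends in $\acc$. Hence $\alpha$ satisfies the program.
\end{proof}

\corlower*
\begin{proof}
For the first statement we reduce from Dominating Set, which is $\mathrm{W}[2]$-complete \cite{DF95}. Consider an instance with $N$ vertices and solution size $r\ge4$. Use $r\lceil\log N\rceil$ variables to name $r$ vertices. The program goes through the vertices of the graph in order. For each vertex it reads the $r$ names one at a time by decision trees, and it moves on as soon as a named vertex dominates the current one. It rejects if none does, and it accepts after the last vertex. This program has $O(rN^2)$ nodes. Add unused variables if necessary so that $\nu\ge r^2$. Theorem~\ref{thm:reduction} then runs in time $2^{O(r)}N^{O(1)}$, and a $(1+2^{-4r-1})$-approximation decides the instance. An approximation scheme of the stated form would thus put Dominating Set in FPT.

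Now consider programs with $s\le2^{\sqrt\nu}\le2^{\nu/r}$. There is an absolute constant $c_0\ge1$ such that both the time of the reduction and the length $p$ of its output are at most $2^{c_0\nu/r}$. Put $c:=\beta/(6c_0^2)$, with $\beta$ as in Hypothesis~\ref{hyp}.

For (a), take $r:=\lfloor(\log(1/\eps)-1)/4\rfloor$. Then $\eps\le2^{-4r-1}$, and $\log(1/\eps)\le6r$ when $\eps$ is small. For (b), take $r:=\lfloor(\log\kappa)/4\rfloor$. Then $\lambda\le m\le\kappa\log n$, and $\log\kappa\le6r$ when $\kappa$ is large. In both cases we may assume $r\ge\max\{4,c_0/\beta\}$. The supposed algorithm would then decide satisfiability in time $O(2^{c_0\nu/r}+2^{6cc_0\nu})=O(2^{\beta\nu})$.

For (c), take $r:=\lfloor\sqrt\nu\rfloor$. Then $\log p\le2c_0\sqrt\nu$, so $p^{c\log p}\le2^{4cc_0^2\nu}\le2^{\beta\nu}$. Each case contradicts Hypothesis~\ref{hyp}.
\end{proof}

\begin{remark}
The gadget also gives an unconditional bound. Take $|W|=1$ in the construction and omit $e^*$, so that $n=4^{rB}+1$. The inclusion $\Gamma_b\subseteq\Gamma(U_b)$ shows that every cut has $d(S)\ge\tau$. Each of the $2^{r^2B}$ tuples of matrices gives a different cut-set of size $\tau$. So this hedgegraph has $\lambda\le16^r\log n$ and at least $(n-1)^{r/2}$ minimum cut-sets. The upper bound $\binom{O(\log n)+\lambda}{\lambda}n^{O(1)}$ of \cite{FGKLS25} on their number is $n^{O(r)}$ here, so it is tight up to the constant in the exponent. For $B=1$ we get $n^{\Omega(\log n)}$ minimum cut-sets with polynomially many hedges.
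\end{remark}

\section{Conclusion}

We have shown that randomness is not needed to reach the known running times for approximate and exact connectivity in general hedgegraphs. We have also shown that the exponents have the right order of growth. This last statement is conditional on Hypothesis~\ref{hyp}, and the reduction covers only the range in which $1/\eps$ and $\lambda$ are at most polynomial in $n$. We made no attempt to optimize the constants in the exponents, and they are large. Two questions remain. (1) Is there a deterministic constant-factor approximation running in near-linear time? (2) Does Theorem~\ref{thm:reduction} have a converse, so that subexponential satisfiability algorithms for branching programs would give a faster approximation scheme?

\appendix
\section{Weighted Hedgegraphs}\label{app:weights}

We reduce the weighted case of Theorem~\ref{thm:ptas} to the unweighted case by standard rounding. Let $w$ be the weight function. Discard the hedges of weight zero. If the remaining hedgegraph is disconnected, return one of its components. Otherwise let $C$ be a cut-set of minimum weight, and let $\omega>0$ be the largest weight of a hedge in $C$. Then $\omega\le w(C)\le m\omega$. We try each hedge weight as the value of $\omega$ and keep the best cut found, so we may assume that $\omega$ is known.

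Put $\eps':=\eps/3$ and $u:=\eps'\omega/m$. Replace each hedge $e$ by $\lceil\min\{w(e),3m\omega\}/u\rceil$ unweighted copies. The new instance has size $\poly(p/\eps)$. In it, the hedges of $C$ have at most
\[
\frac{w(C)}{u}+m\le(1+\eps')\frac{w(C)}{u}
\]
copies. The unweighted algorithm with accuracy $\eps'$ therefore returns a cut $S$ that is crossed by at most $(1+\eps')^2w(C)/u<3m\omega/u$ copies. In particular, no hedge of weight at least $3m\omega$ crosses $S$. So every $e\in\delta(S)$ has at least $w(e)/u$ copies, and
\[
w(\delta(S))\le(1+\eps')^2w(C)\le(1+\eps)w(C).
\]
Since $n\ge2$, the extra factor $\poly(1/\eps)$ in the running time is absorbed by $n^{O(\log(1/\eps))}$.

\end{document}
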